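\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact first passage time asymptotics for nonlinear subdiffusion:\\ The Sharma--Mittal process versus the fractional model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the long-time first passage time (FPT) distribution of a particle whose Langevin equation generates the nonlinear Sharma--Mittal diffusion equation, and we compare it with that of the fractional model. An earlier comparison used the method of images, which does not hold for this particle. We prove that, for a general driftless Markov diffusion with a symmetric scaling Green's function, the probability of not having reached a target at distance $L$ is asymptotically $L\langle|\Delta x|\rangle/\langle(\Delta x)^2\rangle$. For the Sharma--Mittal model with parameter $r$, this is $(3r-1)/(2r)$ times the image value. The factor reverses the known condition of agreement with the fractional model. The FPT tails coincide for no $r\le1$. They coincide for exactly one $r>1$ if the subdiffusion exponent $\alpha$ exceeds $\alpha_c\approx0.928$, and for none otherwise. We calculate the next term in closed form and show that it then always differs. For $\alpha\le\alpha_0\approx0.782$, no diffusion in the whole class reproduces the fractional tail. We also obtain the Sharma--Mittal amplitude and the condition of agreement for exit from a convex cone in any dimension.
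\end{abstract}

\maketitle

\section{Introduction}

Subdiffusion is usually recognized by the growth of the mean square displacement,
\begin{equation}\label{msd}
\langle(\Delta x)^2\rangle=\sigma^2(t)\equiv2D_\alpha t^\alpha\;,\qquad0<\alpha<1\;.
\end{equation}
Models with quite different physical content share this law. The continuous time random walk leads to a linear equation with a fractional time derivative \cite{mk}. The nonadditive entropies of Sharma--Mittal, Tsallis and Gauss lead to nonlinear equations \cite{frank}. The first passage time (FPT) offers a way to tell such models apart, because it depends on whole trajectories. For the fractional model its distribution is known exactly \cite{barkai}.

Koszto{\l}owicz and Lewandowska \cite{kl} compared the two kinds of models. They obtained FPT densities with the common tail $t^{-1-\alpha/2}$. The amplitudes agreed when the Sharma--Mittal parameter $r$ took a value $r(\alpha)$ between about $0.46$ and $1$, and never for $r>1$. Their calculation rests on the method of images, which needs either the superposition principle or a reflection symmetry about the target. The nonlinear equation lacks the first property. The associated Langevin equation \cite{borland,frank} lacks the second, since its noise strength depends on the distance from the starting point.

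Che{\l}miniak \cite{chelm} pointed out that images cannot be used for nonlinear diffusion, and inserted the point-source solution into the renewal equation instead. This presupposes that a particle at the target starts a new point-source solution, which the Langevin particle does not do. The amplitude formulas of Levernier {\it et al.} \cite{lev} assume increments that are stationary, at least after a transient, so they do not apply either. For the porous medium equation the Langevin process has been constructed rigorously \cite{rr}, and Abedi, Bechtold and Rehmeier \cite{abr} have recently proved its uniqueness and embedded it in a continuum of processes with the same density. To our knowledge, the FPT tail of these processes has not been determined.

In this paper we determine it. We first map the problem onto a stationary diffusion with a moving boundary. We then combine a decomposition of its paths with the conservation of the mean position. This gives the exact amplitude for a general scaling Green's function, and the next term for the Sharma--Mittal model with $r>1$. A second argument treats convex cones in $d$ dimensions and the processes with drift introduced in \cite{abr}. Finally, we find all cases in which the Sharma--Mittal particle and the fractional model have the same FPT tail.

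\section{The method}

Throughout, $f\sim g$ means $f/g\to1$, and $K$ denotes a positive constant whose value may change from line to line.

\subsection{Anomalous diffusion equations}

\subsubsection{Nonadditive entropy formalism}

The Sharma--Mittal equation is \cite{frank}
\begin{equation}\label{sm}
\frac{\partial P}{\partial t}=Q\Psi[P]\frac{\partial^2P^r}{\partial x^2}\;,\qquad
\Psi[P]=\left(\int P^rdx\right)^{\frac{q-r}{r-1}},\qquad r>\frac13\;.
\end{equation}
The Tsallis model is the case $r=q$, and the Gauss model is the limit $r\to1$. For $q=2/\alpha-1$ and a suitable $Q$, the solution starting from $\delta(x-x_0)$ obeys (\ref{msd}) and has the scaling form \cite{kl}
\begin{equation}\label{G}
G(x,t;x_0)=\frac1\sigma\,\rho(y)\;,\qquad y=\frac{x-x_0}{\sigma}\;,
\end{equation}
with
\begin{equation}\label{rho}
\rho(y)=\frac{1}{\sqrt{3r-1}\,z_r}\left[1-\frac{r-1}{3r-1}\,y^2\right]_+^{\frac1{r-1}},\qquad
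z_r=\int_{-\infty}^{\infty}\left[1-(r-1)u^2\right]_+^{\frac1{r-1}}du\;.
\end{equation}
Here $[u]_+=\max\{u,0\}$.

\subsubsection{Fractional model}

The fractional equation normalized to (\ref{msd}) is \cite{mk}
\begin{equation}
\frac{\partial P}{\partial t}=\Gamma(1+\alpha)D_\alpha\frac{\partial^{1-\alpha}}{\partial t^{1-\alpha}}\frac{\partial^2P}{\partial x^2}\;.
\end{equation}
Its trajectories are those of Brownian motion run with an independent, continuous random clock \cite{ms}. At time $t$ the variance accumulated by this clock is $\sigma^2(t)V$, where
\begin{equation}\label{V}
\langle V^k\rangle=\frac{\Gamma(1+\alpha)^k\,\Gamma(1+k)}{\Gamma(1+\alpha k)}\quad\mbox{for }k>-1\;,
\end{equation}
and $\langle V^k\rangle=\infty$ for $k\le-1$.

\subsection{Green's function and the Langevin equation}

Equation (\ref{sm}) is the Fokker--Planck equation of the It\^o equation \cite{borland,frank}
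\begin{equation}\label{lang}
dX_t=\sqrt{2\mathcal D(X_t,t)}\,dW_t\;,\qquad X_0=x_0\;,
\end{equation}
where $W$ is the Wiener process and $\mathcal D=Q\Psi[G]G^{r-1}$. We call $X$ the Sharma--Mittal process. It is a tagged particle moving in the concentration profile $G$. The target records its arrival and does not alter $G$.

Our main derivation does not use the special form (\ref{rho}). We call $\rho$ {\it admissible} if it is a bounded, even probability density of unit variance which is positive and locally Lipschitz on an interval $(-w,w)$, $0<w\le\infty$, and vanishes outside it. For such $\rho$, the function (\ref{G}) satisfies $\partial_tG=\partial_x^2(\mathcal DG)$ with
\begin{equation}\label{a}
\mathcal D=\sigma\dot\sigma\,a(y)\;,\qquad a(y)\rho(y)=\int_y^wu\rho(u)\,du\;.
\end{equation}
This is the standard construction of a martingale with prescribed densities \cite{my}. No other choice makes $\mathcal DG$ integrable, because two choices of $\mathcal DG$ differ by a linear function of $x$. For the profile (\ref{rho}),
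\begin{equation}\label{asm}
a(y)=\frac{3r-1}{2r}+\frac{1-r}{2r}\,y^2\;.
\end{equation}

We use the Lamperti variables familiar from persistence problems \cite{lamperti,bms}, namely $s=\ln\sigma(t)$ and $X_t=x_0-\sigma Y_s$. With a new Wiener process $\tilde W$, Eq.~(\ref{lang}) becomes
\begin{equation}\label{Y}
dY_s=-Y_s\,ds+\sqrt{2a(Y_s)}\,d\tilde W_s\;,\qquad
\mathcal Lf=af''-yf'=\rho^{-1}(a\rho f')'\;,
\end{equation}
where $\mathcal L$ is the generator. The coefficients are locally Lipschitz. The product $a\rho$ is bounded, and $a\rho\le K(w-|y|)$ if $w$ is finite. Hence $\int dy/(a\rho)$ diverges at both ends. It follows that $Y$ is recurrent, never reaches $\pm w$, and is reversible with invariant density $\rho$.

A solution of (\ref{lang}) with density $G$ corresponds to the stationary solution of (\ref{Y}), so it exists and is unique in law. Since $\int a\rho\,dy=\int y^2\rho\,dy=1$, the processes $e^sY_s$ and $X_t$ are square integrable martingales, and $X_t\to x_0$ as $t\to0$.

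\subsection{First passage time}

Let $\tau$ be the first time at which $X$ reaches $x_M=x_0+L$, where $L>0$. We write
\begin{equation}
R(t)=\Pr(\tau>t)\;,\qquad F(t)=-\frac{dR}{dt}\;,\qquad\ell=\frac{L}{\sigma(t)}\;.
\end{equation}
Long times correspond to $\ell\to0$. The event $\tau>t$ means that $Y_{s-u}>-\ell e^u$ for all $u\ge0$. By reversibility, its probability conditional on $Y_s=y$ is
\begin{equation}\label{h}
h(y,\ell)=\Pr\left(Y_u>-\ell e^u\mbox{ for all }u\ge0\,\big|\,Y_0=y\right)\;.
\end{equation}
This function vanishes for $y\le-\ell$ and is nondecreasing in $\ell$. It is also nondecreasing in $y$, since two solutions of (\ref{Y}) driven by the same noise cannot cross. Thus
\begin{equation}
R(t)=S(\ell)\equiv\int\rho(y)h(y,\ell)\,dy\;.
\end{equation}

The martingale $x_M-X_t=\sigma(Y_s+\ell)$, stopped at $\tau$, keeps its mean value $L$. This gives the conservation law
\begin{equation}\label{cons}
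\int(y+\ell)\rho(y)h(y,\ell)\,dy=\ell\;.
\end{equation}
Limit laws conditional on survival near a converging boundary are studied in \cite{oc}. Here we need the survival probability itself, and (\ref{cons}) will fix its amplitude.

\section{First passage time distributions at long times}

\subsection{An arbitrary admissible Green's function}\label{general}

We put
\begin{equation}
g(\ell)=h(0,\ell)\;,\qquad m=\int_0^wy\rho\,dy\;,\qquad\kappa=2m=\frac{\langle|\Delta x|\rangle}{\sigma}\;.
\end{equation}

\subsubsection{Exact relations}

Let $T$ be the first time at which $Y$ reaches zero. A path starting from $y>0$ cannot violate the condition in (\ref{h}) before $T$. The strong Markov property therefore gives
\begin{equation}\label{dec}
h(y,\ell)=\big\langle g(\ell e^T)\big\rangle_y\;,\qquad y>0\;,
\end{equation}
where the subscript indicates the starting point.

Let $\Pi_u$ be the semigroup of $Y$ killed at zero. It is self-adjoint for the scalar product $(f_1,f_2)=\int_0^wf_1f_2\rho\,dy$. Because $e^uY_u$ is a martingale, $\Pi_uy=e^{-u}y$. This eigenfunction is positive and square integrable. By the Schur test, $\|\Pi_u\|=e^{-u}$, and by the Perron--Frobenius theorem for positivity improving semigroups \cite{rs}, this eigenvalue is simple. The spectral theorem now gives
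\begin{equation}\label{spec}
(1,\Pi_u1)=\int_{[1,\infty)}e^{-\lambda u}\mu(d\lambda)\;,\qquad(y,\Pi_u1)=me^{-u}\;,
\end{equation}
where $\mu$ is a positive measure of total mass $1/2$ with the atom
\begin{equation}
\mu(\{1\})=\frac{(1,y)^2}{(y,y)}=2m^2\;.
\end{equation}

Since $\Pi_u1(y)$ is the probability that $T>u$, Eqs.~(\ref{spec}) give the distribution of $T$ under the initial weights $\rho$ and $y\rho$. Averaging (\ref{dec}) with these weights, we obtain
\begin{eqnarray}
S_+(\ell)\equiv\int_0^w\rho h\,dy&=&\int_0^\infty g(\ell e^u)k(u)\,du\;,\qquad k(u)=\int\lambda e^{-\lambda u}\mu(d\lambda)\;,\label{Splus}\\
\int_0^wy\rho h\,dy&=&m\ell\int_\ell^\infty\frac{g(z)}{z^2}\,dz\;.\label{first}
\end{eqnarray}
Substitution of (\ref{first}) into (\ref{cons}) yields
\begin{equation}\label{id1}
m\int_\ell^\infty\frac{g(z)}{z^2}\,dz=1-S(\ell)+\varepsilon(\ell)\;,\qquad
\varepsilon(\ell)=\frac1\ell\int_{-\ell}^0|y|\rho h\,dy\;.
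\end{equation}
The monotonicity of $h$ and the boundedness of $\rho$ imply
\begin{equation}\label{layer}
0\le\varepsilon\le S-S_+\le K\ell g(\ell)\;.
\end{equation}

The right side of (\ref{id1}) is at most one, so $g(z)/z^2$ is integrable on $(0,\infty)$. As $g$ is nondecreasing, $g(\ell)/(2\ell)\le\int_\ell^{2\ell}gz^{-2}dz$, and hence $g(\ell)=o(\ell)$. Equations (\ref{Splus}) and (\ref{layer}) then show that $S$ and $\varepsilon$ tend to zero with $\ell$. Taking this limit in (\ref{id1}), and subtracting (\ref{id1}) from the result, we find
\begin{equation}\label{id2}
\int_0^\infty\frac{g(z)}{z^2}\,dz=\frac1m\;,\qquad
S(\ell)=m\int_0^\ell\frac{g(z)}{z^2}\,dz+\varepsilon(\ell)\;.
\end{equation}

\subsubsection{The survival probability}

We split the integral in (\ref{Splus}) at $u=1$. The part with $u<1$ is at most $g(e\ell)/2=o(\ell)$. The remaining part equals
\begin{displaymath}
\ell\int_{e\ell}^\infty\frac{g(z)}{z^2}\,\big[e^uk(u)\big]_{u=\ln(z/\ell)}\,dz\;.
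\end{displaymath}
The function $e^uk(u)$ is finite at $u=1$ and decreases to $\mu(\{1\})=2m^2$. By dominated convergence and (\ref{id2}), the integral tends to $2m^2/m=\kappa$. With (\ref{layer}) this proves $S(\ell)\sim\kappa\ell$. Thus, for every admissible $\rho$,
\begin{equation}\label{main}
R(t)\sim\kappa\ell=L\,\frac{\langle|\Delta x|\rangle}{\langle(\Delta x)^2\rangle}\;,\qquad t\to\infty\;.
\end{equation}

We also need the behavior of $g$. By (\ref{id2}) and (\ref{layer}), $\int_0^\ell gz^{-2}dz\sim2\ell$. For $\theta>1$, monotonicity gives
\begin{displaymath}
\frac{\theta-1}{\theta\ell}\,g(\ell)\le\int_\ell^{\theta\ell}\frac{g(z)}{z^2}\,dz\sim2(\theta-1)\ell\;,
\end{displaymath}
so $\limsup g/\ell^2\le2\theta$. The interval $(\ell/\theta,\ell)$ gives $\liminf g/\ell^2\ge2/\theta$ in the same way. Letting $\theta\to1$, we obtain
\begin{equation}\label{g}
g(\ell)\sim2\ell^2\;.
\end{equation}

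\subsubsection{The FPT density}

By the Markov property, $h(y,e^{-s})$ solves $\partial_sh=\mathcal Lh$ for $y>-e^{-s}$ and vanishes on the curve $y=-e^{-s}$. Fix a small $\delta>0$ and use the coordinate $\xi=y+e^{-s}$. For $0\le\xi\le\delta$ and large $s$, the equation is uniformly parabolic and its coefficients are uniformly Lipschitz. In this strip
\begin{displaymath}
0\le h\le h(\delta,\ell)\le S(\ell)\Big/\int_\delta^w\rho\,dy=O(\ell)\;.
\end{displaymath}
The local Schauder estimate at a flat boundary with zero data \cite{lsu} bounds the first derivatives of $h$ in a smaller cylinder by a constant times the supremum of $h$ in a larger one. Applied to cylinders of unit duration, it gives $\partial_sh=O(\ell)$ and $\partial_\xi h=O(\ell)$ for $\xi\le\delta/2$. Hence $\partial_\ell h=O(1)$ at fixed $y\in[-\ell,0]$.

The definition of $\varepsilon$ now gives $\varepsilon'(\ell)=O(\ell)$. Differentiating (\ref{id2}) and using (\ref{g}), we find $S'(\ell)=mg(\ell)/\ell^2+O(\ell)\to\kappa$. Therefore
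\begin{equation}\label{F}
F(t)\sim\frac{\alpha\kappa\ell}{2t}=\frac{\alpha\kappa L}{2\sqrt{2D_\alpha}}\,\frac1{t^{1+\alpha/2}}\;.
\end{equation}

\subsection{The Sharma--Mittal model}

By (\ref{a}), $m=a(0)\rho(0)$. Equations (\ref{rho}) and (\ref{asm}) then give
\begin{equation}\label{kappa}
\kappa(r)=\frac{3r-1}{2r}\cdot2\rho(0)=\frac{\sqrt{3r-1}}{r\,z_r}\;.
\end{equation}
The method of images yields $R=\int_{-\ell}^\ell\rho\,dy\sim2\rho(0)\ell$. It has the right exponent, but it misses the factor $(3r-1)/(2r)$.

To follow the dependence on $r$, we introduce
\begin{equation}\label{eta}
b=\frac{3r-1}{2|r-1|}\;,\qquad
\eta(b)=\ln\frac{\sqrt b\,\Gamma(b)}{\Gamma(b+1/2)}=\int_0^\infty e^{-bu}\,\frac{\tanh(u/4)}{2u}\,du\;.
\end{equation}
The two expressions for $\eta$ vanish as $b\to\infty$. They have the same derivative, by Gauss's integral for the digamma function $\psi$, so they are equal. The integral shows that $\eta$ is strictly decreasing and that $0<\eta(b)<1/(8b)$. Evaluating the beta integral $z_r$ in (\ref{kappa}), we get
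\begin{equation}\label{keta}
\kappa(r)=\sqrt{2/\pi}\;\exp\left[{\rm sgn}(r-1)\,\eta(b)\right]\;.
\end{equation}

\subsubsection{The case of $r>1$}

As $r$ grows from $1$ to $\infty$, $b$ decreases from $\infty$ to $3/2$. Hence $\kappa$ increases strictly from $\sqrt{2/\pi}$ to $\sqrt3/2$.

In this range we can calculate the next term of $R$. Put $\gamma=2r/(r-1)=2b-1>2$, so that $w^2=\gamma+1$ and $a=(w^2-y^2)/\gamma$. The odd Gegenbauer polynomials in $y/w$ form a complete set of eigenfunctions of $\Pi_u$. Thus $\mu$ is carried by the points
\begin{equation}
\lambda_n=n+\frac{n(n-1)}{\gamma}\;,\qquad n=1,3,5,\ldots
\end{equation}

By (\ref{id2}) and (\ref{g}), the atom at $\lambda_1=1$ contributes to (\ref{Splus}) the amount
\begin{displaymath}
2m^2\ell\int_\ell^\infty\frac{g(z)}{z^2}\,dz=\kappa\ell-2\mu(\{1\})\ell^2+o(\ell^2)\;.
\end{displaymath}
All the other $\lambda_n$ exceed $3$, and $g(z)\le Kz^2$ for every $z>0$. By dominated convergence, their contribution divided by $\ell^2$ tends to $2\int_{\lambda>1}\lambda(\lambda-2)^{-1}\mu(d\lambda)$. Since $S-S_+=O(\ell^3)$, we conclude that
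\begin{equation}\label{second}
R=\kappa\ell+B\ell^2+o(\ell^2)\;,\qquad B=2N(2)\;,\qquad N(z)=\int\frac{\lambda}{\lambda-z}\,\mu(d\lambda)\;.
\end{equation}

For $z<0$ we have $N(z)=(1,\phi)$, where $\phi(y)=\langle e^{zT}\rangle_y$ is the bounded solution of $\mathcal L\phi=-z\phi$ with $\phi(0)=1$. Integrating this equation with the weight $\rho$ gives $N(z)=m\phi'(0)/z$. Its bounded solution is
\begin{displaymath}
\phi(y)\propto{}_2F_1\left[-\frac n2,\frac{n+\gamma-1}2;\frac\gamma2;1-\frac{y^2}{w^2}\right]\;,\qquad n(n+\gamma-1)=\gamma z\;,
\end{displaymath}
where $n$ is no longer restricted to integers. The connection formula of the hypergeometric function at unit argument yields
\begin{equation}\label{N}
N(z)=-\frac{\kappa}{z\sqrt{\gamma+1}}\;\frac{\Gamma\left(\frac{1-n}2\right)\Gamma\left(\frac{n+\gamma}2\right)}{\Gamma\left(-\frac n2\right)\Gamma\left(\frac{n+\gamma-1}2\right)}\;.
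\end{equation}
The right side is the same for both roots $n$, so both sides are meromorphic in $z$. Equation (\ref{N}) therefore holds at $z=2$ and gives $B$ in closed form.

It also shows that $N$ vanishes for $n=2$, that is, at $z_*=2+2/\gamma$. Consequently,
\begin{displaymath}
B=2[N(2)-N(z_*)]=-\frac4\gamma\int\frac{\lambda\,\mu(d\lambda)}{(\lambda-2)(\lambda-z_*)}\;.
\end{displaymath}
The integrand is positive at every $\lambda_n$, because $\lambda_1<2<z_*<\lambda_3$. We keep only the atom $\mu(\{1\})=\kappa^2/2$ and use $\kappa^2>2/\pi$ and $\gamma>2$. This gives
\begin{equation}\label{Bbound}
-B\ge\frac{2\kappa^2}{\gamma+2}>\frac{3}{\pi(\gamma+1)}\;.
\end{equation}

\subsubsection{The case of $1/3<r<1$}

Here $b$ increases from $0$ to $\infty$. By (\ref{keta}), $\kappa$ increases strictly from $0$ to $\sqrt{2/\pi}$. The amplitude thus lies below the Gaussian one, and it vanishes as $r\to1/3$. The image amplitude $2\rho(0)$ diverges in the same limit.

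\subsection{The Tsallis and Gauss models}

The Tsallis model has $r=2/\alpha-1>1$. Its amplitude is given by (\ref{keta}) with
\begin{equation}\label{bT}
b=\frac{3-2\alpha}{2(1-\alpha)}\;.
\end{equation}

In the Gauss model $a=1$, and $X$ is Brownian motion run with the clock $\sigma^2(t)$. The method of images is then exact and gives $R={\rm erf}(\ell/\sqrt2)$, in agreement with $\kappa=\sqrt{2/\pi}$. The Brownian bridge formula gives $g(\ell)=1-e^{-2\ell^2}$, which provides an independent check of (\ref{g}) and of the first relation in (\ref{id2}).

\subsection{The fractional model}

In our notation, the known survival probability \cite{barkai,kl} is the entire series
\begin{equation}\label{RF}
R_F=-\sum_{j=1}^\infty\frac{\big(-\ell\sqrt{2/\Gamma(1+\alpha)}\big)^j}{j!\,\Gamma(1-j\alpha/2)}=\kappa_F\ell+B_F\ell^2+O(\ell^3)\;,
\end{equation}
where
\begin{equation}\label{kF}
\kappa_F(\alpha)=\frac{\sqrt2}{\Gamma(1-\alpha/2)\sqrt{\Gamma(1+\alpha)}}\;,\qquad B_F=-\frac{\sin\pi\alpha}{\pi\alpha}\;.
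\end{equation}
Its FPT density obeys (\ref{F}) with $\kappa$ replaced by $\kappa_F$.

\subsection{The Sharma--Mittal model in a convex cone}\label{cones}

In $d$ dimensions we replace $\partial_x^2$ in (\ref{sm}) by the Laplacian. We require the variance $\sigma^2(t)$ for each coordinate, which fixes $q=1+2(1-\alpha)/(d\alpha)$. For $r>d/(d+2)$ the scaling function is $\rho\propto a^{1/(r-1)}$, where
\begin{equation}\label{ad}
a=\left[a_0+c|y|^2\right]_+\;,\qquad c=\frac{1-r}{2r}\;,\qquad a_0=1-cd\;,\qquad\nabla(a\rho)=-y\rho\;.
\end{equation}
For $r=1$, $\rho$ is Gaussian. We write $X=x_0+\sigma Y$. Then $Y$ is the stationary reversible diffusion with generator $\mathcal L=a\Delta-y\cdot\nabla$ and Dirichlet form $\mathcal E(f)=\int a\rho|\nabla f|^2dy$. For $r>1$ it does not reach the set $a=0$, because $\mathcal L(-\ln a)\le2|c|d$.

Let $C\ne\mathbb R^d$ be an open convex cone with vertex at the origin. Let $H$ be its positive harmonic function vanishing on the boundary, extended by zero outside $C$. This function is homogeneous of some degree $p\ge1$, and it governs the exit of Brownian motion from $C$ \cite{bs}. For a half-space $p=1$, and for a planar wedge of angle $\varphi$ we have $p=\pi/\varphi$. We assume that $\int|y|^{2p}\rho\,dy<\infty$, which always holds for $r\ge1$.

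Take $x_0\in C$, choose $|x_0|$ as the unit of length, and put $\ell=1/\sigma$. Now $R(t)$ is the probability that $X$ stays in $C$ until time $t$. The scalar product and the norm are those of $L^2(\mathbb R^d,\rho\,dy)$. The sets $C_\ell=C-\ell x_0$ decrease to the closure of $C$ as $\ell\to0$. Let $\Pi^\ell_u$ be the semigroup of $Y$ killed on leaving $C_\ell$, with $C_0=C$. Let $h_\ell(y)$ be the probability that $Y_u\in C_{\ell e^u}$ for all $u\ge0$, given $Y_0=y$.

Both $X$ and $e^uY_u$ are driven by isotropic noise without drift. Therefore $H(X_t)$ and $H(e^uY_u)$, stopped on leaving $C$, are local martingales. They are true martingales by Doob's inequality and the moment assumption. With $H_\ell(y)=H(y+\ell x_0)$, this and reversibility give
\begin{equation}\label{cone1}
R=(1,h_\ell)\;,\qquad(H_\ell,h_\ell)=\ell^pH(x_0)\;,\qquad\Pi^0_uH=e^{-pu}H\;.
\end{equation}
The Markov property at time $u$ gives
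\begin{equation}\label{sand}
\Pi^0_u\,h_{\ell e^u}\le h_\ell\le\Pi^{\ell e^u}_u\,h_{\ell e^u}\;.
\end{equation}

We first bound the norm of $\Pi_u^\ell$. Let $f$ be smooth, with compact support in $C_\ell\cap\{a>0\}$. The field $v=\nabla\ln H_\ell$ satisfies $\nabla\cdot v=-|v|^2$ and $y\cdot v=p-\ell x_0\cdot v$. Expanding $\int a\rho|\nabla f-(1-\ell)fv|^2dy\ge0$ and integrating by parts with (\ref{ad}), we obtain for $\ell<1$
\begin{eqnarray}
\mathcal E(f)&\ge&(1-\ell)\int\rho f^2\left[p+\ell\left(a|v|^2-x_0\cdot v\right)\right]dy\nonumber\\
&\ge&(1-\ell)p\|f\|^2-\frac\ell4\int\frac{\rho f^2}{a}\,dy\;.\label{form}
\end{eqnarray}
The last integral is at most $K[\mathcal E(f)+\|f\|^2]$. For $r\le1$ this is immediate, since $a\ge a_0$. For $r>1$, put $I=\int\rho f^2|y|^2a^{-1}dy$. Integration by parts with (\ref{ad}) and $1+2c=1/r$ gives
\begin{displaymath}
\frac Ir=\int\rho\left(2f\,y\cdot\nabla f+d\,f^2\right)dy\le\frac I{2r}+2r\mathcal E(f)+d\,\|f\|^2\;,
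\end{displaymath}
and the claim follows from $a_0/a=1+|c||y|^2/a$. Thus (\ref{form}) implies, for small $\ell$,
\begin{equation}\label{norm}
\|\Pi_u^\ell\|\le e^{-(p-K\ell)u}\;.
\end{equation}

With $u=1$ in (\ref{sand}), we get $\|h_\ell\|\le e^{-p+K\ell}\|h_{e\ell}\|$. Under iteration the corrections $K\ell$ form a geometric series, so $\|h_\ell\|\le K\ell^p$. Moreover $\|H_\ell-H\|\to0$ by dominated convergence. Equation (\ref{cone1}) therefore gives
\begin{equation}\label{proj}
\ell^{-p}(H,h_\ell)\to H(x_0)\;.
\end{equation}

Now fix $u$ and put $\ell'=\ell e^u$. From (\ref{sand}) and self-adjointness,
\begin{equation}\label{last}
0\le\ell^{-p}R-\left(e^{pu}\Pi_u^01,\;\ell'^{-p}h_{\ell'}\right)\le Ke^{pu}\big\|\Pi_u^{\ell'}1-\Pi_u^01\big\|\;.
\end{equation}
The right side tends to zero with $\ell$, because a nondegenerate diffusion that touches the boundary of a convex set immediately leaves its closure. As in Sec.~\ref{general}, the positive eigenfunction $H$ is the simple ground state of $\Pi^0_u$. Hence $e^{pu}\Pi^0_u1\to H\,(1,H)/(H,H)$ in norm as $u\to\infty$. We let first $\ell\to0$ and then $u\to\infty$ in (\ref{last}), using (\ref{proj}) and the bound on $\|h_{\ell'}\|$. The result is
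\begin{equation}\label{cone}
R(t)\sim\frac{H(x_0)}{\sigma^p}\,\frac{(1,H)}{(H,H)}=H(x_0)\,\frac{\langle H(\Delta x)\rangle}{\langle H^2(\Delta x)\rangle}\;,
\end{equation}
where the averages are taken with the free Green's function. For a half-line this is a second derivation of (\ref{main}) for the Sharma--Mittal process.

The same estimates apply to the family introduced in \cite{abr} for the porous medium equation. In our variables it reads
\begin{equation}\label{beta}
dX_t=(1-\beta)\frac{\dot\sigma}{\sigma}(X_t-x_0)\,dt+\sqrt{2\beta\mathcal D}\,dW_t\;,\qquad\beta>0\;,
\end{equation}
and every member has the density $G$. The scaled process is $Y$ run $\beta$ times faster. So $\ell e^u$ is replaced by $\ell e^{u/\beta}$ in the definition of $h_\ell$ and in (\ref{sand}). The upper bound in (\ref{sand}), together with (\ref{norm}), gives $R\le\|h_\ell\|\le K\ell^{\beta p}$. For a lower bound, choose $\ell_0$ so large that $(H,h_{\ell_0})>0$ and take $u=\beta\ln(\ell_0/\ell)$. Then $R\ge(\Pi^0_u1,h_{\ell_0})$, which is asymptotic to a positive multiple of $e^{-pu}$. Thus, at long times,
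\begin{equation}\label{betaR}
K^{-1}t^{-\alpha\beta p/2}\le R(t)\le Kt^{-\alpha\beta p/2}\;.
\end{equation}

\section{Comparison of the models}

We begin with one dimension. By (\ref{betaR}), the driftless process $\beta=1$ is the only member of the family (\ref{beta}) that has the fractional exponent. For this process, Eqs.~(\ref{main}), (\ref{F}) and (\ref{RF}) show that both $R$ and $F$ are asymptotically equal to their fractional counterparts if and only if $\kappa(r)=\kappa_F(\alpha)$. Explicitly,
\begin{equation}\label{match}
\frac{1}{\Gamma(1-\alpha/2)\sqrt{\Gamma(1+\alpha)}}=\frac{\sqrt{3r-1}}{\sqrt2\,r\,z_r}\;.
\end{equation}
The condition of Ref.~\cite{kl} has $\sqrt2/(\sqrt{3r-1}\,z_r)$ on the right side.

The logarithmic derivative of $\kappa_F$ is $[\psi(1-\alpha/2)-\psi(1+\alpha)]/2<0$. Hence $\kappa_F$ decreases strictly from $\sqrt2$ at $\alpha=0$ to $\sqrt{2/\pi}$ at $\alpha=1$. Since $\kappa(r)\le\sqrt{2/\pi}$ for $r\le1$, Eq.~(\ref{match}) has no solution in that range. This excludes the Gauss model as well.

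For $r>1$, $\kappa(r)$ takes each value in $(\sqrt{2/\pi},\sqrt3/2)$ exactly once. A solution of (\ref{match}) therefore exists, and is unique, precisely when $\alpha>\alpha_c$, where
\begin{equation}\label{ac}
\Gamma^2(1-\alpha_c/2)\,\Gamma(1+\alpha_c)=\frac83\;,\qquad\alpha_c\approx0.928\;.
\end{equation}
The solution decreases from $r=\infty$ at $\alpha_c$ to $r=1$ at $\alpha=1$.

Suppose now that (\ref{match}) holds, so that in particular $\alpha>2/3$. For $2/3\le u\le1$ we have $\psi(1+u)-\psi(1-u/2)\ge\psi(1+u)-\psi(u)=1/u\ge1$. Using (\ref{keta}), we obtain
\begin{displaymath}
\frac1{8b}>\eta(b)=\ln\frac{\kappa_F(\alpha)}{\kappa_F(1)}=\frac12\int_\alpha^1\left[\psi(1+u)-\psi(1-u/2)\right]du\ge\frac{1-\alpha}2\;,
\end{displaymath}
that is,
\begin{equation}\label{small}
1-\alpha<\frac1{4b}=\frac1{2(\gamma+1)}\;.
\end{equation}
The Tsallis value (\ref{bT}) violates this inequality, so the Tsallis model never agrees with the fractional one. Combining (\ref{small}) with (\ref{kF}) and (\ref{Bbound}), we also get
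\begin{equation}
-B_F\le\frac{1-\alpha}{\alpha}<\frac{3}{4(\gamma+1)}<\frac3{\pi(\gamma+1)}<-B\;.
\end{equation}
Whenever the leading terms agree, the next terms therefore differ:
\begin{equation}\label{gap}
R_F-R\sim(B_F-B)\,\frac{L^2}{2D_\alpha t^\alpha}\;,\qquad B_F-B>0\;.
\end{equation}

One may ask whether a different Green's function would do better. For every admissible $\rho$, the Cauchy--Schwarz inequality gives $\kappa<1$. On the other hand, $\kappa_F\ge1$ for $\alpha\le\alpha_0$, where
\begin{equation}\label{a0}
\Gamma^2(1-\alpha_0/2)\,\Gamma(1+\alpha_0)=2\;,\qquad\alpha_0\approx0.782\;.
\end{equation}
For such $\alpha$, no process (\ref{lang}) with an admissible Green's function has the fractional tail.

This threshold is sharp. Consider the equal mixture of two Gaussians of variance $\theta^2$ centered at $\pm\sqrt{1-\theta^2}$. It is admissible, and its $\kappa$ passes continuously from $\sqrt{2/\pi}$ to $1$ as $\theta$ goes from $1$ to $0$. It thus reproduces $\kappa_F(\alpha)$ for any $\alpha_0<\alpha<1$.

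Finally, we turn to cones. Let $R_G$ denote the survival probability in the Gauss model. The angular integrals in (\ref{cone}) cancel in the ratio $R/R_G$, so only the radial moments of orders $p$ and $2p$ matter.

For $r<1$, $\rho$ is a mixture of Gaussians with a random variance $U$ of mean one. Then $R/R_G\to\langle U^{p/2}\rangle/\langle U^p\rangle<1$, because $\langle U^{p/2}\rangle<\langle U^p\rangle^{1/2}$ and $\langle U^p\rangle\ge1$. For $r>1$, put $b=d/2+r/(r-1)$. The variable $|y|^2/(2b)$ has the beta distribution with parameters $d/2$ and $b-d/2$, which gives $R/R_G\to b^{-p/2}\Gamma(b+p)/\Gamma(b+p/2)$.

For the fractional model, $R_F$ is the average of $R_G$ evaluated at the variance $\sigma^2V$. Since $R_G\le K\sigma^{-p}$, dominated convergence gives $R_F/R_G\to\langle V^{-p/2}\rangle$ for $p<2$. This limit exceeds one by Jensen's inequality. For $p\ge2$ the ratio diverges, by Fatou's lemma. Using (\ref{V}), we conclude that $R\sim R_F$ if and only if $r>1$, $p<2$ and
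\begin{equation}\label{matchd}
\frac{\Gamma(b+p)}{b^{p/2}\,\Gamma(b+p/2)}=\frac{\Gamma(1-p/2)}{\Gamma(1+\alpha)^{p/2}\,\Gamma(1-\alpha p/2)}\;.
\end{equation}
The inequality $\psi'(u)<1/(u-1/2)$ shows that the left side decreases strictly with $b$, and its limit is one. There is thus exactly one solution $r$ if the right side is smaller than the value of the left side at $b=1+d/2$, and none otherwise. For $d=p=1$, Eq.~(\ref{matchd}) reduces to (\ref{match}).

\section{Final remarks}

We have calculated the FPT tail of the Sharma--Mittal process from its Langevin equation. Our results can be summarized in four statements.
\begin{enumerate}
\item For every driftless Markov diffusion with an admissible Green's function, $R(t)\sim L\langle|\Delta x|\rangle/\langle(\Delta x)^2\rangle$, and the FPT density is given by (\ref{F}). For the Sharma--Mittal process the amplitude is $(3r-1)/(2r)$ times the image value.
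\item The Sharma--Mittal and fractional tails agree exactly when (\ref{match}) holds. There is one solution for $\alpha>\alpha_c$, and it has $r>1$. There is none for $\alpha\le\alpha_c$. Even at the solution, the survival probabilities differ at order $t^{-\alpha}$.
\item Some admissible Green's function gives the fractional tail if and only if $\alpha>\alpha_0$.
\item In any dimension, the Sharma--Mittal survival probability in a convex cone obeys (\ref{cone}) whenever $\langle|\Delta x|^{2p}\rangle$ is finite. The condition of agreement is then (\ref{matchd}), and it again requires $r>1$.
\end{enumerate}

A Green's function alone does not determine first passage properties \cite{msk}, so it matters which process is meant. For $r<1$, the profile (\ref{rho}) also arises from a random diffusion parameter connected with the Gamma distribution \cite{kl2}. If that parameter is frozen along each trajectory, the process is a non-Markovian mixture of time-changed Brownian motions. The reflection principle then holds, and the formulas of Ref.~\cite{kl} are exact for this mixture. The mixture and the Sharma--Mittal process have the same density at all times, but their FPT amplitudes differ by the factor $(3r-1)/(2r)$.

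A wall that removes the diffusing substance poses yet another problem, because it changes the concentration and hence the diffusivity. For the Tsallis equation it leads to the dipole solution \cite{kv}. The mass of that solution decays as $t^{-1/(2q)}$, which already differs from the fractional law $t^{-1/(q+1)}$. We have not treated this problem here, nor have we found the FPT distribution of the tagged particle at finite times.

Equation (\ref{main}) contains no adjustable parameter. Its right side can be measured from free displacements, and its left side from the same trajectories. A limiting value of $R\sigma/L$ above one rules out every process of the form (\ref{lang}) with an admissible Green's function.

As an example, the exponent $\alpha=0.90\pm0.01$ was measured for sugars in agarose gel \cite{kdm}, and Ref.~\cite{kl} assigned $r=0.78$ to it. For this $r$, the amplitude of the Sharma--Mittal process is about $0.86$ of the image value. Since the measured exponent lies below $\alpha_c$, no value of $r$ makes this process reproduce the fractional FPT tail for that system.

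\end{document}
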